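\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\jj}{\mathtt{j}}
\newcommand{\kk}{\mathtt{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\diam}{diam}
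\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title[Fibre stability by counting]{Fibre stability of dominated self-affine sets\\ by counting in tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a weakly dominated self-affine set in the plane and let $V$ be a backward Furstenberg direction.
Anttila and Rutar proved that the largest Hausdorff dimension of a slice parallel to $V$ of a weak tangent of $K$ is
\[
    \dimA K-\dimA\pi_{V^\perp}(K),
\]
and that under strong separation this value is attained by a slice of $K$ in some such direction.
We give a short and self-contained proof of their theorem.
Its main step is a uniform bound on the number of separated points of $K$ in a tube, which comes from iterating a count at a single scale.
\end{abstract}

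\maketitle
\tableofcontents

\section{Introduction}

Marstrand's theorems \cite{Mar} control the dimensions of almost all projections and slices of a planar set, but they say nothing about a prescribed projection or slice.
For a self-affine set, the directions of strongest contraction are distinguished, and in these directions one can hope for an exact formula: the Assouad dimension of the set should be that of its projection plus that of its largest fibre.
Formulas of this kind were found for carpets by Mackay \cite{Mac} and Fraser \cite{Fra14}, with later work by Fraser--Jordan \cite{FJ} and Fraser--Rutar \cite{FR}.
Beyond carpets they were obtained by B\'ar\'any--K\"aenm\"aki--Rossi \cite{BKR}, B\'ar\'any--K\"aenm\"aki--Yu \cite{BKY} and Anttila--B\'ar\'any--K\"aenm\"aki \cite{ABK}; see also \cite[Question~17.5.1]{Fra20}.
Each of these works needs the projections to be large or regular.

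Anttila and Rutar \cite{AR}, who named this property \emph{fibre stability}, removed all hypotheses on the projections for weakly dominated systems.
Their proof, which is the only one we know of, builds a microset with a product structure.
The purpose of this note is to prove their theorem by a direct count.
Apart from routine compactness arguments, the only outside fact we use is the mass distribution principle.

\subsection{Assouad dimension and weak tangents}
Say that a finite set $Z\subset\R^2$ has \emph{spread at most $L$} if, for some $\delta>0$,
\[
    \delta\leq|z-w|\leq L\delta\qquad\text{for all distinct }z,w\in Z.
\]
For a non-empty bounded set $F$ and $L\geq1$, let $M_F(L)$ be the largest size of a subset of $F$ with spread at most $L$.
Comparing areas gives $1\leq M_F(L)\leq(2L+1)^2$.
The \emph{Assouad dimension} of $F$ is the infimum of those $s$ for which $M_F(L)=O(L^s)$, that is,
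\begin{equation}\label{e:assouad}
    \dimA F=\limsup_{L\to\infty}\frac{\log M_F(L)}{\log L}.
\end{equation}
This is the usual definition, written with separated sets in place of covers.
Since $M_F$ is non-decreasing, the right side does not change if $L$ is restricted to integers, or if $M_F(L)$ is replaced by $M_F(CL)$ for a constant $C\geq1$.
Recall that $\dimH F\leq\dimA F$.

A \emph{weak tangent} of a non-empty compact set $F$ is a limit, in the Hausdorff metric, of sets
\[
    r_n^{-1}(F-x_n)\cap B(0,1),\qquad x_n\in F,\quad r_n\to0.
\]
The family $\Tan(F)$ of weak tangents is non-empty by compactness, and each of its members contains the origin.

\subsection{Main results}
Let $(T_i)_{i\in\cI}$ be a finite family of maps $T_i(x)=A_ix+b_i$ on $\R^2$, with $A_i$ invertible and $\|A_i\|<1$.
Its attractor is the non-empty compact set $K$ with $K=\bigcup_iT_i(K)$.
The \emph{strong separation condition} holds if this union is disjoint.
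For a finite word $\ii=i_1\cdots i_n\in\cI^*$, put $T_\ii=T_{i_1}\circ\dots\circ T_{i_n}$ and $A_\ii=A_{i_1}\cdots A_{i_n}$; the empty word gives the identity.
The set $X_F\subset\RP$ of \emph{backward Furstenberg directions} consists of the images of the rank one matrices in the closure of $\{cA_\ii^{-1}:c\in\R,\ \ii\in\cI^*\}$.

A \emph{multicone} is a non-empty proper subset of $\RP$ which is a finite union of closed intervals.

\begin{definition}\label{d:weak}
The system is \emph{weakly dominated} if there are a partition $\cI=\cI_h\cup\cI_e$ with $\cI_h\neq\varnothing$, a multicone $\cC$ and an invertible matrix $J$ such that
\begin{itemize}
    \item for $i\in\cI_h$, the set $A_i\cC$ lies in the interior $\cC^\circ$ of $\cC$;
    \item for $i\in\cI_e$, we have $A_i\cC=\cC$, and $J^{-1}A_iJ$ is a multiple of an orthogonal matrix.
\end{itemize}
\end{definition}

We write $\pi_W$ for the orthogonal projection onto $W\in\RP$.
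The fibres of $\pi_{V^\perp}$ are thus the lines parallel to $V$.
Here is the main theorem of \cite{AR}.

\begin{itheorem}[Anttila--Rutar]\label{t:main}
Let $K$ be the attractor of a weakly dominated system.
\begin{enumerate}
    \item The map $V\mapsto\dimA\pi_{V^\perp}(K)$ is constant on $X_F$, and its value $\eta$ is at most $\dimA K$.
    \item For every $V\in X_F$,
    \[
        \dimA K-\eta=\max_{E\in\Tan(K)}\ \max_{x\in\pi_{V^\perp}(E)}\dimH\bigl(\pi_{V^\perp}^{-1}(x)\cap E\bigr),
    \]
    and $\dimA\bigl(\pi_{V^\perp}^{-1}(x)\cap K\bigr)\leq\dimA K-\eta$ for every $x\in\pi_{V^\perp}(K)$.
    \item If the strong separation condition holds, then
    \[
        \dimA K-\eta=\max_{V\in X_F}\ \max_{x\in\pi_{V^\perp}(K)}\dimH\bigl(\pi_{V^\perp}^{-1}(x)\cap K\bigr).
    \]
\end{enumerate}
\end{itheorem}

The difficulty is to bound slices from above.
We do this through the following estimate, which needs no separation condition.
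An \emph{$r\times R$ tube in direction $V$} is a closed rectangle with a side of length $R$ parallel to $V$ and a side of length $r$ perpendicular to $V$.

\begin{itheorem}\label{t:tube}
Let $K$ and $\eta$ be as in Theorem~\ref{t:main}, and let $\eps>0$.
There is a constant $C$ such that, for all $V\in X_F$ and $0<r\leq R$, an $r$-separated subset of $K$ contained in an $r\times R$ tube in direction $V$ has at most
\[
    C\,(R/r)^{\dimA K-\eta+\eps}
\]
points.
\end{itheorem}

Some remarks on the relation to earlier work are in order.
\begin{enumerate}
    \item The geometric idea is due to Anttila and Rutar: place a copy of a thick part of the projection near each point of a tube, line the copies up by pigeonholing, and flatten the tube by a map $T_\jj$.
    They then pass to a limit.
    This obliges them to align the directions and lengths of the copies as well as their positions, and to regain the dimension lost in pigeonholing by an amplification lemma.
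    We only count points, so bounded distortion is harmless and only positions have to be aligned.
    Amplification is replaced by the familiar iteration of a one-scale covering bound.
    In \cite[\S5.2]{AR}, bounds for tubes are deduced from Theorem~\ref{t:main}; here the order is reversed.

    \item Once $X_F$ is known to be non-empty, weak domination enters only through the inequality $\|AB\|\geq\kappa\|A\|\|B\|$ of B\'ar\'any--K\"aenm\"aki--Morris \cite{BKM}.
    We apply it in their closed semigroup, which contains the relevant projections up to isometry.
    This makes the reduction to a dominated tuple, the symbolic coding of directions, and the angle estimates in \cite[\S3, \S4.1]{AR} unnecessary.

    \item The existence of a large slice of a weak tangent is proved in \cite[\S2]{AR} and goes back to Furstenberg \cite{Fur}; see also \cite{KOR}.
    We keep the pigeonholing over strips from \cite{AR}, and then obtain a Frostman measure in one step by maximizing a density ratio, a standard device in discretized geometry.
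    The passage from a weak tangent back to $K$ in part (3) follows \cite[Theorem~5.2]{BKR} and \cite[Lemma~3.2]{ABK}.

    \item As in \cite{AR}, a weaker separation condition suffices for part (3); see Remark~\ref{r:wbnc}.
    We do not construct the product microset, which \cite{AR} also uses in an application to conformal dimension.
\end{enumerate}

\subsection{Outline of paper}
Section~\ref{s:large} produces a large slice of a weak tangent of any compact set.
Section~\ref{s:matrices} contains the linear algebra.
In Section~\ref{s:tubes} we prove part (1) of Theorem~\ref{t:main} and then Theorem~\ref{t:tube}.
The remaining parts of Theorem~\ref{t:main} are deduced in Section~\ref{s:end}.

\subsection{Notation}
Balls $B(x,r)$ are closed, and a set is \emph{$r$-separated} if its points are at mutual distance at least $r$.
The singular values of an invertible matrix $A$ are $\|A\|$ and $\alpha_2(A)=|\det A|/\|A\|=\|A^{-1}\|^{-1}$.
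We put
\[
    a=\min_{i\in\cI}\alpha_2(A_i)\in(0,1).
\]
A \emph{coding} of $p\in K$ is an infinite word such that $p\in T_\ii(K)$ for each of its prefixes $\ii$.
Conjugating the system by a homothety, we assume throughout that $\diam K\leq1$.

\section{Large slices of weak tangents}\label{s:large}

The lower bound in part (2) of Theorem~\ref{t:main} does not depend on self-affinity.

\begin{proposition}\label{p:large}
Let $F\subset\R^2$ be non-empty and compact, and let $V\in\RP$.
Then some $E\in\Tan(F)$ satisfies $\dimH(E\cap V)\geq\dimA F-\dimA\pi_{V^\perp}(F)$.
\end{proposition}

\begin{proof}
Write $\pi=\pi_{V^\perp}$ and $\beta=\dimA F-\dimA\pi(F)$.
If $\beta\leq0$, any weak tangent will do.
Otherwise choose $t_n\in(0,\beta)$ with $t_n\to\beta$.

Fix $n\geq2$, and cover $F$ by finitely many sets of diameter at most $1/n$, say $m$ of them.
By \eqref{e:assouad}, there is an $L\geq1$ with $M_F(L)\geq nmL^{t_n}M_{\pi(F)}(L)$.
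Take $Z\subset F$ of size $M_F(L)$ whose mutual distances lie in some interval $[r,Lr]$.
A maximal $r$-separated subset of $\pi(Z)$ has spread at most $L$, so $Z$ is covered by at most $M_{\pi(F)}(L)$ strips of width $2r$ parallel to $V$.
Hence one of these strips contains a set $S\subset Z$ with
\[
    \#S\geq nL^{t_n}\qquad\text{and}\qquad r\leq\diam S\leq1/n.
\]

Among all $x\in S$ and $\rho\geq r$, choose a pair $(x_n,\rho_n)$ maximizing
\[
    \rho^{-t_n}\,\#\bigl(S\cap B(x,\rho)\bigr).
\]
Then $\rho_n\leq\diam S\leq1/n$.
Put $S_n=S\cap B(x_n,\rho_n)$ and $u_n=r/\rho_n\leq 1$.
Comparison with the ball $B(x_n,Lr)\supset S$ gives $\#S_n\geq(Lu_n)^{-t_n}\#S\geq n$.
As $S_n$ has spread at most $2/u_n$, it follows that $u_n\to0$.
Let $\mu_n$ be the uniform probability measure on $\rho_n^{-1}(S_n-x_n)$.
Its support lies within distance $2u_n$ of $V$.
A set $U$ which meets the support lies in a ball of radius $\diam U$ centred on the support, so maximality gives
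\[
    \mu_n(U)\leq(\diam U)^{t_n}\qquad\text{whenever }\diam U\geq u_n.
\]

Along a subsequence, $\rho_n^{-1}(F-x_n)\cap B(0,1)$ converges to some $E\in\Tan(F)$, and $\mu_n$ converges weakly to a probability measure $\mu$ supported on $E\cap V$.
Every bounded open set $U$ satisfies $\mu(U)\leq\liminf_n\mu_n(U)\leq(\diam U)^\beta$.
By the mass distribution principle, $\dimH(E\cap V)\geq\beta$.
\end{proof}

\section{Weak domination and almost multiplicativity}\label{s:matrices}

From now on the system is weakly dominated.
Following \cite{BKM}, consider the closed semigroup of $2\times2$ matrices
\[
    \cS=\overline{\{cA_\ii:c\in\R,\ \ii\in\cI^*\}}.
\]
The adjugate $A\mapsto\adj A$ is a linear involution on $2\times2$ matrices which reverses products.
It sends an invertible matrix $A$ to $(\det A)A^{-1}$, and it exchanges the kernel and the image of a rank one matrix.
Therefore
\begin{equation}\label{e:kernels}
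    X_F=\{\ker P:P\in\cS\text{ has rank one}\}.
\end{equation}
The next lemma is contained in \cite[Proposition~2.3 and Lemma~3.1]{BKM}.
We include a proof for completeness.

\begin{lemma}\label{l:mult}
The set $X_F$ is non-empty, and there is a $\kappa\in(0,1]$ such that
\begin{equation}\label{e:mult}
    \|AB\|\geq\kappa\|A\|\|B\|\qquad\text{for all }A,B\in\cS.
\end{equation}
\end{lemma}

\begin{proof}
Give $\RP$ the metric $d(U,U')=\angle(J^{-1}U,J^{-1}U')$, in which the $A_i$ with $i\in\cI_e$ are isometries.
For small $\sigma>0$, the compact set $\cC_0=\{U:d(U,\RP\setminus\cC)\geq\sigma\}\subset\cC^\circ$ contains $A_i\cC$ for all $i\in\cI_h$.
Thus every $A_i$ maps $\cC$ into $\cC$ and $\cC_0$ into $\cC_0$.

No rank one $P\in\cS$ has its kernel in $\cC^\circ$.
Indeed, write $P=\lim_nc_nA_{\ii_n}$ and choose a line $U\notin\cC$ other than $\im P$.
The lines $A_{\ii_n}^{-1}U=\adj(c_nA_{\ii_n})U$ lie outside $\cC$, and they converge to $(\adj P)U=\ker P$.
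By compactness, there is therefore a $c\in(0,1]$ such that $|Av|\geq c\|A\||v|$ for all $A\in\cS$ and all vectors $v$ on a line of $\cC_0$.
For such a unit vector $v$,
\[
    \|A_\ii A_\jj\|\geq|A_\ii A_\jj v|\geq c\|A_\ii\||A_\jj v|\geq c^2\|A_\ii\|\|A_\jj\|.
\]
Scaling and taking limits gives \eqref{e:mult}.

Finally, fix $i\in\cI_h$ and let $G\in\cS$ be the limit of a subsequence $A_i^{n_k}/\|A_i^{n_k}\|$.
If $G$ were invertible, then $A_i^{n_{k+1}-n_k}U\to U$ for every line $U$.
This fails for $U\in\partial\cC$, since these lines then lie in $\cC_0$.
So $G$ has rank one.
\end{proof}

For each $V\in X_F$, use \eqref{e:kernels} to fix $P_V\in\cS$ with kernel $V$ and norm one.
Since $P_V$ has rank one, for all $u\in\R^2$ and all matrices $B$ we have
\begin{equation}\label{e:rank-one}
    |P_Vu|=|\pi_{V^\perp}u|\qquad\text{and}\qquad|BP_Vu|=\|BP_V\|\,|P_Vu|.
\end{equation}

\section{Counting points in tubes}\label{s:tubes}

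\subsection{Two geometric lemmas}
The first lemma says that flattening $K$ along a direction in $X_F$, by any amount, does not create large sets of small spread.

\begin{lemma}\label{l:flatten}
Let $V\in X_F$, and choose orthonormal coordinates in which $V$ is the vertical axis.
Let $0<\theta\leq1$ and $D=\diag(1,\theta)$.
Then $M_{D(K)}(L)\leq M_K(C_1L)$ for all $L\geq1$, where $C_1=5\kappa^{-2}a^{-1}$.
\end{lemma}

\begin{proof}
Write $\tau(A)=\alpha_2(A)/\|A\|$, so that $\tau(AB)\geq\tau(A)\tau(B)$ and $\tau(A_i)\geq a$.
As a multiple of $A_\kk$ approaches $P_V$, the ratio $\tau(A_\kk)$ tends to $0$ and the direction most contracted by $A_\kk$ tends to $V$.
So we may choose a word $\kk$ and a unit vector $v$ with
\[
    \tau(A_\kk)\leq\theta,\qquad|A_\kk v|=\alpha_2(A_\kk),\qquad|v-e_2|\leq\theta,
\]
where $e_2=(0,1)$.
Let $\jj$ be the shortest suffix of $\kk$ with $\tau(A_\jj)\leq\theta$, and write $A=A_\jj$ and $A_\kk=BA$.
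By minimality, $\tau(A)\geq a\theta$.
By \eqref{e:mult},
\[
    \alpha_2(B)|Av|\leq|BAv|=\frac{|\det B|\,|\det A|}{\|BA\|}\leq\kappa^{-1}\alpha_2(B)\alpha_2(A).
\]
Hence $|Ae_2|\leq|Av|+\theta\|A\|\leq2\kappa^{-1}\theta\|A\|$.

The columns of $H=\|A\|^{-1}AD^{-1}$ therefore have lengths at most $1$ and $2\kappa^{-1}$, while $|\det H|=\tau(A)/\theta\geq a$.
Thus $\|H\|\|H^{-1}\|=\|H\|^2/|\det H|\leq C_1$.
If $U\subset K$ and $D(U)$ has spread at most $L$, then $T_\jj(U)\subset K$ is a translate of $\|A\|HD(U)$, and so has spread at most $C_1L$.
\end{proof}

The second lemma turns a thick part of one projection into a subset of $K$ which stays thick under every element of $\cS$.

\begin{lemma}\label{l:pattern}
Let $W\in X_F$ and $L\geq1$.
There are $\delta\in(0,1]$ and $Z\subset K$ with $\#Z=M_{\pi_{W^\perp}(K)}(L)$ such that
\begin{equation}\label{e:pattern}
    \delta\|B\|\leq|Bz-Bw|\leq4\kappa^{-1}L\delta\|B\|
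\end{equation}
for all $B\in\cS$ and all distinct $z,w\in Z$.
\end{lemma}

\begin{proof}
We may assume that $M_{\pi_{W^\perp}(K)}(L)\geq2$.
Choose $Z_0\subset K$ of this size and $\delta_0>0$ such that $\delta_0\leq|P_Wu|\leq L\delta_0$ for every difference $u$ of two distinct points of $Z_0$.
By \eqref{e:mult} and \eqref{e:rank-one}, all such $u$ and all $B\in\cS$ satisfy
\[
    \kappa\delta_0\|B\|\leq|BP_Wu|\leq L\delta_0\|B\|.
\]
Choose $c\neq0$ and $\jj$ with $\|cA_\jj-P_W\|\leq\kappa\delta_0/2$.
Since $|u|\leq\diam K\leq1$,
\[
    \tfrac12\kappa\delta_0\|B\|\leq|cBA_\jj u|\leq2L\delta_0\|B\|.
\]
This is \eqref{e:pattern} for $Z=T_\jj(Z_0)$ and $\delta=\kappa\delta_0/(2|c|)$.
Taking $B$ to be the identity shows that $\delta\leq1$.
\end{proof}

Part (1) of Theorem~\ref{t:main} follows at once.

\begin{corollary}\label{c:constant}
For all $V,W\in X_F$, we have $\dimA\pi_{W^\perp}(K)=\dimA\pi_{V^\perp}(K)\leq\dimA K$.
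\end{corollary}

\begin{proof}
Taking $B=P_V$ and then $B=\mathrm{Id}$ in \eqref{e:pattern} gives
\[
    M_{\pi_{W^\perp}(K)}(L)\leq M_{\pi_{V^\perp}(K)}(4L/\kappa)\qquad\text{and}\qquad M_{\pi_{W^\perp}(K)}(L)\leq M_K(4L/\kappa).
\]
Now use \eqref{e:assouad} and the symmetry between $V$ and $W$.
\end{proof}

\subsection{The tube estimate}
Here is the plan.
Near each point of a vertical tube we place a copy of the set $Z$ from Lemma~\ref{l:pattern}, and we sort the points into classes whose copies lie above one another.
If one class occupies $q$ out of $L$ consecutive rows, its copies form an array of about $q\cdot\#Z$ points, which has spread $O(L)$ after flattening.
So $q$ is at most a constant times $M_K(O(L))/\#Z$, and this bound can be iterated through all scales.
The number of classes may be enormous in terms of $L$, but this factor is paid only once.
The constant paid at each scale does not depend on $L$.

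\begin{proof}[Proof of Theorem~\ref{t:tube}]
Put $\beta=\dimA K-\eta\geq0$ and $C_2=12\kappa^{-2}a^{-1}C_1$, and fix $W\in X_F$.
Applying \eqref{e:assouad} along integers $L$ which realize the upper limit for $\pi_{W^\perp}(K)$, we find an integer $L\geq2$ such that
\begin{equation}\label{e:N}
    N:=\frac{4M_K(C_2L)}{M_{\pi_{W^\perp}(K)}(L)}\leq L^{\beta+\eps}.
\end{equation}
Let $Z$ and $\delta$ be given by Lemma~\ref{l:pattern} for this $W$ and $L$.

Now let $S\subset K$ be an $r$-separated subset of an $r\times R$ tube in direction $V\in X_F$.
We may assume that $r\leq1$, since otherwise $\#S\leq1$.
Choose orthonormal coordinates in which $V$ is the vertical axis, and write $\pi=\pi_{V^\perp}$.

\smallskip
\emph{Step 1: placing and sorting the copies.}
For $p\in S$, let $\ii$ be the shortest prefix of a coding of $p$ with $\|A_\ii\|\leq r$, and put
\[
    Z_p=T_\ii(Z)\subset K\cap B(p,r).
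\]
Since $\|A_\ii\|\geq ar$, the matrix $B=P_VA_\ii\in\cS$ satisfies $\kappa ar\leq\|B\|\leq r$.
So \eqref{e:rank-one} and \eqref{e:pattern} give
\begin{equation}\label{e:copy}
    \kappa a\,\delta r\leq|\pi z-\pi w|\leq4\kappa^{-1}L\,\delta r\qquad\text{for distinct }z,w\in Z_p.
\end{equation}
All the sets $\pi(Z_p)$ lie in one interval of length $3r$.
Cut it into $\lceil3/\delta\rceil$ intervals of length at most $\delta r$, and assign each $p$ to one of them which meets $\pi(Z_p)$.
This divides $S$ into at most $\lceil3/\delta\rceil$ classes, and by \eqref{e:copy} each class $S'$ satisfies
\begin{equation}\label{e:class}
    \diam\bigcup_{p\in S'}\pi(Z_p)\leq9\kappa^{-1}L\,\delta r.
\end{equation}

\smallskip
\emph{Step 2: one scale.}
Call a set $\R\times[y,y+h]$ a \emph{row of height $h$}.
We claim that if $h\geq r$ and a row of height $Lh$ is cut into $L$ rows of height $h$, then a class $S'$ meets at most $N$ of these rows.

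Suppose that it meets $q\geq1$ of them.
Grouping the rows by their index modulo $4$, we find at least $q/4$ points of $S'$ in the large row whose vertical coordinates differ pairwise by at least $3h$.
Let $U\subset K$ be the union of the corresponding sets $Z_p$.
Points of different $Z_p$ are at vertical distance at least $3h-2r\geq h$, so $\#U\geq q\cdot\#Z/4$.
Also, $U$ lies in a row of height $Lh+2r\leq3Lh$.
Together with \eqref{e:copy} and \eqref{e:class}, this shows that the map
\[
    (x,y)\mapsto\Bigl(\frac{x}{\delta r},\frac{y}{h}\Bigr)
\]
sends $U$ to a set whose mutual distances lie between $\kappa a$ and $12\kappa^{-1}L$.
This map is a multiple of $\diag(1,\theta)$ with $\theta=\delta r/h\leq1$.
By Lemma~\ref{l:flatten}, $\#U\leq M_K(C_2L)$.
Hence $q\leq N$, as claimed.

\smallskip
\emph{Step 3: iteration.}
Let $k\geq0$ be the least integer with $L^kr\geq R$, so that the tube lies in a row of height $L^kr$.
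Applying Step~2 with $h=L^{k-1}r,\dots,Lr,r$ in turn, we cover each class by at most $N^k$ rows of height $r$.
Each of these rows meets the tube inside a square of side $r$, which contains at most four points of $S$.
By \eqref{e:N},
\[
    \#S\leq4\lceil3/\delta\rceil N^k\leq4\lceil3/\delta\rceil\,(LR/r)^{\beta+\eps}.
\]
Since $L$ and $\delta$ do not depend on $V$, $r$, $R$ or $S$, the proof is complete.
\end{proof}

\section{Proof of the main theorem}\label{s:end}

Part (1) of Theorem~\ref{t:main} is Corollary~\ref{c:constant}.
We continue to write $\beta=\dimA K-\eta$.

\begin{proof}[Proof of Theorem~\ref{t:main}\,(2)]
Let $V\in X_F$, let $E$ be either $K$ or a weak tangent of $K$, and let $\ell$ be a line parallel to $V$ which meets $E$.
Suppose that the mutual distances in $Z\subset E\cap\ell$ lie in $[\delta,L\delta]$.
Some homothetic copy of $K$ contains a point within $\delta/4$ of each point of $Z$.
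These points are $\delta/2$-separated and lie in a $\frac{\delta}{2}\times(L+\frac12)\delta$ tube in direction $V$.
After undoing the homothety, Theorem~\ref{t:tube} gives $\#Z\leq C(2L+1)^{\beta+\eps}$.
As $\eps>0$ is arbitrary,
\[
    \dimH(E\cap\ell)\leq\dimA(E\cap\ell)\leq\beta.
\]
By Proposition~\ref{p:large}, equality holds for $\ell=V=\pi_{V^\perp}^{-1}(0)$ and some $E\in\Tan(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,(3)]
In view of part (2), it suffices to find one slice of $K$, in a direction from $X_F$, with Hausdorff dimension at least $\beta$.
Fix $V\in X_F$ and a weak tangent $E=\lim_nr_n^{-1}(K-x_n)\cap B(0,1)$ with $\dimH(E\cap V)=\beta$.
Choose $\Delta>0$ with $\dist(T_i(K),T_j(K))\geq\Delta$ for all $i\neq j$.
We may assume that $r_n<\Delta$ for all $n$.

Let $\ii_n$ be the shortest prefix of the coding of $x_n$ with $r_n\|A_{\ii_n}^{-1}\|\geq\Delta$.
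The coding of a point $z\in K\setminus T_{\ii_n}(K)$ branches off from $\ii_n$ after a proper prefix $\kk$, so $|z-x_n|\geq\Delta/\|A_\kk^{-1}\|>r_n$.
Thus $K\cap B(x_n,r_n)\subset T_{\ii_n}(K)$.
With $G_n=r_nA_{\ii_n}^{-1}$ and $y_n=T_{\ii_n}^{-1}(x_n)\in K$, this reads
\[
    y_n+G_n\bigl(r_n^{-1}(K-x_n)\cap B(0,1)\bigr)\subset K.
\]
By minimality of $\ii_n$, we have $\Delta\leq\|G_n\|\leq\Delta/a$.
Along a subsequence, $y_n\to y$ and $G_n\to G$, where
\begin{equation}\label{e:pullback}
    y+G(E)\subset K,\qquad G\neq0,\qquad\adj G\in\cS.
\end{equation}
By \eqref{e:mult}, the matrix $Q=P_V\adj G\in\cS$ is non-zero, and so has rank one.
Therefore
\[
    G(V)=\im(G\adj P_V)=\im(\adj Q)=\ker Q\in X_F.
\]
In particular $G$ is injective on $V$.
Hence the slice $K\cap(y+G(V))$ contains the similar copy $y+G(E\cap V)$ of $E\cap V$, and its Hausdorff dimension is at least $\beta$.
\end{proof}

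\begin{remark}\label{r:wbnc}
The \emph{weak bounded neighbourhood condition} of \cite{ABK} asks for a uniform bound, over $x\in K$ and $0<r<1$, on the number of distinct maps $T_\ii$ such that $T_\ii(K)$ meets $B(x,r)$ and $\alpha_2(A_\ii)\leq r<\alpha_2(A_{\ii^-})$.
Here $\ii^-$ is $\ii$ without its last letter.
Part (3) also holds under this condition.
Indeed, $K\cap B(x_n,r_n)$ is then covered by boundedly many sets $T_\ii(K)$ with $1\leq r_n\|A_\ii^{-1}\|\leq1/a$, and each point $T_\ii^{-1}(x_n)$ lies within $1/a$ of $K$.
Passing to a subsequence, $E$ is a finite union of compact sets, each of which satisfies \eqref{e:pullback} with its own $y$ and $G$.
One of them meets $V$ in a set of Hausdorff dimension $\beta$, and the proof ends as before.
\end{remark}

\end{document}
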